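\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title[Degree Bounds on Syzygies of Invariants]{Degree Bounds on Syzygies of Invariants in Positive Characteristic}
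\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chardin and Symonds showed that the $i$th syzygies of a non-modular ring of invariants of a group of order $d$ lie in degrees at most $(d+1)i+d-1$. We find the optimal rate of growth in every characteristic $p>0$. It is $dq/(q-1)$, where $q>1$ is the least power of $p$ that is congruent to $1$ modulo $d$.

We also prove an explicit bound, which is sharp up to an additive constant when $p \equiv 1 \pmod d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p \geq 0$ and let a finite group $G$ act linearly on the standard graded polynomial ring $B=\Sym V$. We assume that $R=B^G$ is a summand of $B$ as an $R$-module, which is automatic when $p$ does not divide $|G|$. Write $\tau_G(V)$ for the least degree in which the ideal $R_+B$ is all of $B$; it is at most $|G|$ \cite[Lemma 6]{broer}. Let $S$ be the graded polynomial ring on a minimal set of generators of $R$, and let $t^S_i(R)$ be the top degree of $\Tor^S_i(R,k)$.

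\begin{conjecture}[Derksen \cite{derksen}]
If $p$ does not divide $|G|$, then $t^S_i(R) \leq (i+1)\tau_G(V)$.
\end{conjecture}

Chardin and Symonds \cite{cs} disproved this. They showed instead that
\begin{equation}
\label{e:cs}
t^S_i(R) \leq (d+1)i+d-1 \qquad \mbox{whenever } \tau_G(V) \leq d.
\end{equation}
We determine the correct coefficient of $i$. Given $d \geq 2$, let $q>1$ be the least power of $p$ such that $q \equiv 1 \pmod d$, and set
\[
\sigma=\sigma(d,p)=\frac{dq}{q-1}.
\]
If there is no such power, that is if $p=0$ or $p$ divides $d$, set $\sigma=d$.

\begin{theorem}
\label{t:main}
For each $d \geq 2$, $p$ and $\varepsilon>0$ there is a constant $C$ such that
\[
t^S_i(R) \leq (\sigma(d,p)+\varepsilon)i+C
\]
for all $i$ and all $G$ and $V$ with $\tau_G(V) \leq d$. In particular, this applies when $|G| \leq d$.
\end{theorem}

The coefficient $\sigma$ cannot be lowered.

\begin{theorem}
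\label{t:lower}
Suppose that $p>0$ and that $G$ is a group of scalar matrices of order $d \geq 2$, so that $\tau_G(V)=d$. If $\dim V \geq 2di$, then
\[
t^S_i(R) \geq d \left( i+ \left\lceil \frac{i}{q-1} \right\rceil \right) \geq \sigma(d,p)i.
\]
\end{theorem}

Thus, if $k$ is algebraically closed and $p>0$ does not divide $d$, the largest value of $t^S_i(R)$ for groups of order $d$ is asymptotic to $\sigma i$. The coefficient $d+1$ in \eqref{e:cs} is optimal precisely when it is a power of $p$; in all other cases $\sigma \leq d+\frac12$. For example, $\sigma(3,p)$ is $4$, $\frac{25}{8}$ and $\frac72$ for $p=2$, $5$ and $7$.

The proof of Theorem~\ref{t:main} gives no value for $C$, so we also prove an explicit bound. For $p>0$, let $\rho(i)$ be the largest $j$ such that $\sum_{s=1}^j \min \{ 2s-1,p-1 \} \leq i$.

\begin{theorem}
\label{t:explicit}
If $p>0$ and $\tau_G(V) \leq d$, then
\[
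t^S_i(R) \leq d(i+\rho(i)+1)-1 < \frac{dp}{p-1}\, i+\frac{d(p+3)}{4}.
\]
\end{theorem}

This and \eqref{e:cs} show that $\varepsilon$ can be omitted from Theorem~\ref{t:main} when $q=p$ or $q=d+1$. We do not know whether it can be omitted in general.

Theorem~\ref{t:lower} is proved in Section~\ref{s:v}. Section~\ref{s:gb} contains a general result on complexes of representations, from which Theorem~\ref{t:main} is deduced in Section~\ref{s:k}. A different and more elementary approach yields Theorem~\ref{t:explicit} in Section~\ref{s:e}.

Apart from \cite{cs}, the closest earlier work is that of Bruns, Conca and R\"omer \cite{bcr1,bcr2}. They proved \eqref{e:cs} for Koszul homology and, for Veronese rings, lowered it by $1$ when $i \geq d$ and either $p=0$ or $p>d+1$; see also \cite{cm} for characteristic $0$. The multilinear case of \eqref{e:cs} is the homological form of a connectivity bound of Athanasiadis \cite{ath} for hypergraph matching complexes. For $d=2$, the $3$-torsion found by Bouc \cite{bouc} and by Shareshian and Wachs \cite{sw} shows that this bound is attained, and a conjecture of Jonsson \cite[Conjecture 1.9]{jonsson} on $p$-torsion involves the slope $\sigma(2,p)$. Our examples were suggested by the higher Verlinde categories of Benson, Etingof and Ostrik \cite{beo} and Coulembier \cite{coul}.

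\section{Preliminaries}

The top degree of a graded vector space $M$ is denoted by $\fin M$. Complexes are indexed homologically, and the shift $X[1]$ raises homological degrees by $1$. The degrees in which homology occurs do not change under extension of the field, so we take $k$ to be algebraically closed.

Let $K^d(V)=\Lambda(\Sym^d V) \otimes \Sym V$ be the Koszul complex on the forms of degree $d$; usually we omit the superscript. Its part $K_N$ of internal degree $N$ is a complex of strict polynomial functors of $V$. By \cite{bcr1} or \cite{cs},
\begin{equation}
\label{e:bcr}
\fin H_i(K^d(V)) \leq (d+1)i+d-1 \qquad (d \geq 1).
\end{equation}
If we enlarge a sequence by elements of the ideal that it generates, then its Koszul homology is tensored with an exterior algebra. In particular, the old homology is a summand of the new.

\begin{lemma}
\label{l:red}
If $\tau_G(V) \leq d$, then $t^S_i(R) \leq \max_{h \leq i} \{ \fin H_h(K(V))+d(i-h) \}$.
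\end{lemma}

\begin{proof}
The ideal $R_+B$ contains $B_d$, so it is generated in degrees at most $d$. As in \cite{cs}, the splitting shows that the minimal generators $f_1,\ldots,f_r$ of $R$ have degree at most $d$ and that $\Tor^S_i(R,k)$ is a summand of $\Tor^S_i(B,k)=H_i(K(f;B))$. The latter is a summand of $H_i(K(f;B) \otimes_B K(V))$. Now filter by the homological degree in the first factor.
\end{proof}

\begin{lemma}
\label{l:filter}
Let $A$ be an $\mathbb N^r$-graded polynomial ring with $A_0=k$, let $C$ be a bounded complex of graded free $A$-modules and let $M$ be an $\mathbb N^r$-graded $A$-module. If $H_i(C \otimes_A M)_{\mathbf n} \neq 0$, then there are $h$ and $\mathbf v$ such that $\Tor^A_h(M,k)_{\mathbf v} \neq 0$ and $H_{i-h}(C)_{\mathbf n-\mathbf v} \neq 0$.
\end{lemma}

\begin{proof}
Replace $M$ by its minimal free resolution and filter by the homological degree in that resolution.
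\end{proof}

For representations of algebraic groups, including induction and tilting modules, we refer to \cite{jantzen}.

\section{Veronese Subrings}
\label{s:v}

Let $M^d(N)$ be the part of $K^d(k^N)$ of multidegree $(1,\ldots,1)$. It is spanned by the products $e_1 \wedge \cdots \wedge e_s$ of pairwise disjoint $d$-element subsets of $\{1,\ldots,N\}$, and its differential is the simplicial one.

Let $q \geq 3$ be a power of $p$. Let $U$ be the natural module for $SL_2$, with basis $x,y$, and let $\St=\Sym^{q/p-1}U$. The next lemma is known \cite{beo,coul}; we recall the proof.

\begin{lemma}
\label{l:split}
A surjection between finite dimensional rational $SL_2$-modules whose weights are less than $q$ splits after tensoring with $\St$.
\end{lemma}

\begin{proof}
Let $n=n_0+n_1q/p$, with $0 \leq n_0<q/p$ and $0 \leq n_1<p$. By Steinberg's tensor product theorem, the simple module $L(n)$ satisfies $L(n) \otimes \St \cong L(n_0) \otimes \Sym^{(n_1+1)q/p-1}U$. This has a good filtration, by the tensor identity and Kempf vanishing, because $n_0 \leq q/p-1$. As $\St$ is self-dual, $X \otimes \St$ is tilting for every $X$ with weights less than $q$. Extensions of tilting modules split.
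\end{proof}

\begin{proposition}
\label{p:edge}
If $d=q-1$ and $N=qi+q-2$, then $H_i(M^d(N)) \neq 0$.
\end{proposition}

\begin{proof}
Let $\Pi<SL_2$ be the group of maps $x \mapsto x$, $y \mapsto y+tx$ with $t \in \mathbb F_q$. The ring homomorphism $\chi \colon \Sym U \to k$ given by $x \mapsto 0$, $y \mapsto 1$ is $\Pi$-invariant. Since $\sum_t (y+tx)^{q-1}=-x^{q-1} \neq 0$, the module $\Sym^dU$ is free of rank $1$ over $k\Pi$. The kernel of $\chi$ on it is $\Omega=x\Sym^{q-2}U \cong \Sym^{q-2}U$.

Define a complex $D$ of $k\Pi$-modules by attaching to $e_1 \wedge \cdots \wedge e_s$ the coefficient module $(\Sym^dU)^{\otimes s}$, with one factor for each $e_r$. When the differential deletes $e_r$, it applies $\chi$ to the corresponding factor. There is a chain map $M^d(N) \otimes U^{\otimes N} \to D$, which multiplies together the copies of $U$ indexed by each $e_r$ and applies $\chi$ to the remaining copies.

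Choose $i$ disjoint subsets of $\{1,\ldots,N\}$ of size $q$, and in the $r$th of them choose distinct $d$-element subsets $e_r,e_r'$. The cycle $z=(e_1-e_1') \wedge \cdots \wedge (e_i-e_i')$ gives a chain map $U^{\otimes N}[i] \to D$. Suppose that $z$ is a boundary; then this map is null-homotopic. It takes values in the subcomplex
\[
D'=(\Sym^dU \oplus \Sym^dU \to k)^{\otimes i}
\]
on the faces made from the $e_r$ and $e_r'$. Adding the two copies of $\Sym^d U$ gives a surjection $D' \to (\Sym^dU \to k)^{\otimes i} \simeq \Omega^{\otimes i}[i]$.

The quotient $D/D'$ is a bounded complex of free modules. Hence $D' \to D$ is an isomorphism in the quotient of $D^b(k\Pi)$ by the perfect complexes, which is the stable module category \cite{rickard}. It follows that the composite $U^{\otimes N} \to \Omega^{\otimes i}$ is stably zero. Up to sign it is $\zeta^{\otimes i} \otimes \chi^{\otimes (q-2)}$, where
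\begin{align*}
\zeta(u_1 \otimes \cdots \otimes u_q) &= u_1 \cdots u_{q-2}\big( u_{q-1}\chi(u_q)-\chi(u_{q-1})u_q \big) \\
&= \det(u_{q-1},u_q)\, xu_1 \cdots u_{q-2}.
\end{align*}
By Lemma~\ref{l:split}, both $\det \colon U^{\otimes 2} \to k$ and the multiplication $U^{\otimes (q-2)} \to \Sym^{q-2}U$ become split surjections on tensoring with $\St$, and therefore so does any tensor product of copies of them. Thus $\Omega^{\otimes i} \otimes \chi \otimes \St$ is stably zero, where $\chi$ is now regarded as a map $\Omega \cong \Sym^{q-2}U \to k$. Tensoring with $\Omega$ is a stable equivalence, so $\chi \otimes \St$ is stably zero.

The class of $\chi$ in $\Ext^1_{k\Pi}(k,k)$ is represented by $U'=\Sym^{q-1}U/x^2\Sym^{q-3}U$, so $U' \otimes \St \cong \St \oplus \St$. The matrix coefficients of $\St$ are polynomials in $t$ of degree less than $q/p$, whereas $-t^{q/p}$ is a matrix coefficient of $U' \otimes \St$. This is impossible, because the functions $1,t,\ldots,t^{q/p}$ on $\mathbb F_q$ are linearly independent.
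\end{proof}

Now let $q=da+1$, as in Theorem~\ref{t:lower}. We say that $(i,j)$ occurs if $H_i(M^d(di+j)) \neq 0$.

\begin{lemma}
\label{l:occurs}
If $0 \leq j \leq \lceil i/a \rceil+d-1$, then $(i',j)$ occurs for some $i' \leq i$.
\end{lemma}

\begin{proof}
Let $N=qi+q-2$, $V=k^N$ and $W=\Sym^aV$. The complex $K^d(W) \otimes_{\Sym W} \Sym V$ is the Koszul complex on a spanning set of $\Sym^{q-1}V$, so its $H_i$ is not zero in multidegree $(1,\ldots,1)$, by Proposition~\ref{p:edge}. Apply Lemma~\ref{l:filter}. We have $\Tor^{\Sym W}(\Sym V,k)=H(K^a(V))$, and the part of $K^d(W)$ in a squarefree multidegree of $V$ of total degree $aN'$ is a sum of copies of $M^d(N')$. Using \eqref{e:bcr}, we find $h$ and $N'$ such that $H_{i-h}(M^d(N')) \neq 0$ and $N-aN' \leq (a+1)h+a-1$. The last inequality gives
\[
N'-d(i-h) \geq (i-h)/a+(d-1)(h+1) \geq i/a+d-1.
\]
It remains to lower the second coordinate. There is an exact sequence
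\[
0 \to M^d(n-1) \to M^d(n) \to \bigoplus M^d(n-d)[1] \to 0,
\]
where the sum is over the $d$-element subsets that contain $n$. So if $(i',j')$ occurs and $j'>0$, then either $(i',j'-1)$ or $(i'-1,j')$ occurs.
\end{proof}

In the situation of Theorem~\ref{t:lower}, $R$ is the $d$th Veronese subring, and $\Tor^S(R,k)$ is the part of $H(K^d(V))$ in degrees divisible by $d$. Take $j=d \lceil i/(q-1) \rceil$ in Lemma~\ref{l:occurs}. Since $\dim V \geq di+j$, we obtain $t^S_{i'}(R) \geq di'+j$ for some $i' \leq i$. The ring $R$ is Cohen--Macaulay, of projective dimension at least $\binom{\dim V}{2} \geq i$ over $S$. The dual of its minimal resolution is again a minimal resolution, so the $t^S_h(R)$ increase strictly for $h \leq i$. They are multiples of $d$, hence $t^S_i(R) \geq di+j$. Theorem~\ref{t:lower} follows.

\section{General Bounds for Complexes of Representations}
\label{s:gb}

In this section $k$ is a countable algebraically closed field of characteristic $p>0$. We fix $d \geq 2$ and a real number $\alpha$ with $0 \leq \alpha<1/\sigma(d,p)$. Then $d\alpha<1$ and
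\begin{equation}
\label{e:digits}
d \lfloor \alpha\ell \rfloor \leq \ell-2 \qquad \mbox{for every power $\ell>1$ of $p$.}
\end{equation}
Indeed, the left hand side is less than $\ell$, and if it were $\ell-1$ we would have $\ell \geq q$ and $\alpha \geq (\ell-1)/(d\ell) \geq 1/\sigma$.

For a group scheme $\bH$, let $D(\bH)$ be the bounded derived category of finite dimensional $\bH$-modules. An object is \emph{built from} a collection of objects if it can be obtained from them and $0$ by finitely many extensions and passages to summands. Shifts are not allowed.

Let $W \neq 0$ be a finite dimensional vector space, $\bG=GL(W)$, $\bA$ the vector group with $k[\bA]=\Sym W$, and $\bP=\bG \ltimes \bA$. We regard $\bG$-modules as $\bP$-modules on which $\bA$ acts trivially. A $\bG$-module has degree $N$ if each scalar acts as its $N$th power. The submodule $E=k \oplus W$ of $k[\bA]$ is an extension $0 \to k \to E \to W \to 0$. Let $f \colon W[-1] \to k$ be its class, and set
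\[
Q=\cone \big( f^{\otimes d} \colon W^{\otimes d}[-d] \to k \big).
\]
A \emph{monomial} is an expression $T \otimes E^{\otimes r}[i]$, where $T$ is a tilting $\bG$-module of some degree, $r \geq 0$ and $i \in \mathbb Z$. Its \emph{phase} is
\[
(1-\alpha)\deg T+(1-2\alpha)r+i.
\]
Notice that $Q$ is built from monomials of phases $0$ and $1-d\alpha>0$.

\begin{theorem}
\label{t:positive}
Some tensor power of $Q$ is built in $D(\bP)$ from monomials of positive phase.
\end{theorem}

We prove this by reducing to one-parameter subgroups, following the pattern of the detection theorem of Suslin, Friedlander and Bendel \cite{sfb}. Let $\bB=\bT\bU$ be a Borel subgroup of $\bP$, with $\bT \leq \bG$ a maximal torus and $\bU \geq \bA$ the unipotent radical. Choose a homomorphism $\lambda$ from the character group of $\bT$ to $\mathbb R$. Over a subgroup scheme of $\bB$, a monomial will mean $X \otimes \mu$, where $X$ is a monomial over $\bP$, of phase $\phi$ say, and $\mu$ is a character of $\bT$. Its phase is $\phi+\lambda(\mu)$.

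Over $\bP$ or over any of these subgroups, let $v(X)$ be the supremum of those $\phi$ for which some $X \otimes Q^{\otimes m}$ is built from monomials of phase at least $\phi$. If one value of $m$ works then so do all larger ones. Hence an object built from objects with $v \geq \phi$ also has $v \geq \phi$, and
\[
v(X[1])=v(X)+1, \quad v(X \otimes Y) \geq v(X)+v(Y), \quad v(X \otimes Q)=v(X).
\]
We call $X$ \emph{negligible} if $v(X)=\infty$. Either $v(k)=0$ or $k$ is negligible; in the second case we call the group \emph{good}. We have to prove that $\bP$ is good.

Let $\bT'$ be the subtorus of $\bT$ whose character group is the image of $\lambda$, and let $\bN$ be a $\bT'$-stable subgroup scheme of $\bU$. A module $X$ for $\bT'\bN$ or for $\bB$ is graded by real numbers, which we call its \emph{weights}, and $X\langle\gamma\rangle$ denotes the twist that raises them by $\gamma$. Since $X$ is filtered by characters, $v(X)$ is at least the lowest weight of $X$. In particular, the negligible objects form a thick tensor ideal.

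Suppose that $\bN' \leq \bN$ are infinitesimal and that $\bT'\bN'$ is good. Then $O=k[\bN/\bN']$ is negligible over $\bT'\bN$. For some $Q^{\otimes m}$ is built over $\bT'\bN'$ from monomials of phase at least $1$, and induction, which is exact and takes the restriction of $X$ to $X \otimes O$, gives $v(O) \geq v(O)+1$.

We begin with $\bN=\mathbb G_{a(e)}$, $e \geq 1$. Put $\ell=p^e$ and suppose that $k[\bN]=k[t]/(t^\ell)$, with $t$ primitive of weight $2/\ell$. A $\bT'\bN$-module is a graded module over the algebra of divided powers $\partial^{(s)}$, $0 \leq s<\ell$, where $\partial^{(s)}$ lowers weights by $2s/\ell$. The \emph{mean} of a non-zero module is the average of its weights, counted with multiplicity. For $0 \leq m<\ell$, let $Y(m)$ be the submodule of $k[\bN]$ generated by $t^m$. It has mean $m/\ell$, and its dual is a twist of itself.

\begin{lemma}
\label{l:hn}
Every finite dimensional $\bT'\bN$-module $L$ has a filtration $0=L_0 \subset L_1 \subset \cdots$ such that each $L_s/L_{s-1}$ is a twist of some $Y(m)$ and the means of these factors are weakly decreasing.
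\end{lemma}

\begin{proof}
Write $s \preceq m$ if each base $p$ digit of $s$ is at most that of $m$, or equivalently if $p \nmid \binom ms$. Let $\Sigma \subset \mathbb N$ be a finite set, closed downwards under $\preceq$, with largest element $m$. We claim that its average is at most $m/2$. For $1 \leq y \leq m$, the matrix $\binom{y+i}{j}$, $0 \leq i,j \leq m-y$, has determinant $1$. Thus there is a bijection $\pi \colon [y,m] \to [0,m-y]$ with $\pi(s) \preceq s$, and so $|\Sigma \cap [y,m]| \leq |\Sigma \cap [0,m-y]|$. Summing over $y$ gives $\sum_{s \in \Sigma} s \leq \sum_{s \in \Sigma}(m-s)$, as claimed.

We now use the construction of Harder and Narasimhan. Call a module stable if its proper non-zero submodules have smaller mean. Among the submodules of $L$ of largest mean, let $L_1$ be a minimal one, and continue with $L/L_1$. The factors are stable and their means are weakly decreasing, so it remains to identify a stable module $X$.

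Let $a$ and $b$ be the lowest and highest weights of $X$, and let $x \neq 0$ have weight $b$. The set $\Sigma=\{ s \mid \partial^{(s)}x \neq 0 \}$ is closed downwards, so by the claim the submodule generated by $x$ has mean at least $(a+b)/2$. Hence $X$ has mean at least $(a+b)/2$, with equality only if $x$ generates $X$. The same argument applies to $X^*$, which is also stable. Thus equality holds, and both $X$ and $X^*$ are cyclic. So $X$ has a simple socle, $\Sigma$ has a unique maximal element $m$ under $\preceq$, and $X$ is a twist of $Y(m)$.
\end{proof}

\begin{lemma}
\label{l:ga}
With $\bN=\mathbb G_{a(e)}$ as above, suppose that $\bT'\mathbb G_{a(r)}$ is good for $0 \leq r<e$. Then $\bT'\bN$ is good.
\end{lemma}

\begin{proof}
For $r<e$, put $y=t^{p^r}$, $\nabla_s=\langle 1,y,\ldots,y^s \rangle$ and $U_r=\nabla_1$. The module $\nabla_{\ell/p^r-1}=k[\bN/\mathbb G_{a(r)}]$ is negligible, and for smaller $s$ there are exact sequences
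\[
0 \to \nabla_{s-1}\langle 2p^r/\ell \rangle \to U_r \otimes \nabla_s \to \nabla_{s+1} \to 0.
\]
So $U_r^{\otimes n}$ is filtered by negligible modules and by twists of modules $\nabla_s$ of mean $np^r/\ell$. The weights of the latter are within $1$ of the mean, hence $v(U_r^{\otimes n}) \geq np^r/\ell-1$. Let us allow the $U_r$ as additional factors in monomials, with phase $p^r/\ell$. By the last inequality this increases $v$ by at most $e$, so it does not affect goodness. We use the new $v$ for the rest of the proof.

If $m=\sum m_rp^r$ in base $p$, then $Y(m) \cong \bigotimes_r \Sym^{m_r}U_r$ is a summand of $\bigotimes_r U_r^{\otimes m_r}$. Thus a twist $Y$ of $Y(m)$ of mean $\phi$ has $v(Y) \geq \phi$ and $v(Y^*) \geq -\phi$. Since $Y$ is a summand of $Y \otimes Y^* \otimes Y$, either $v(Y)=\phi$ or $Y$ is negligible.

Choose a surjection onto $E$ from a module $F$ that is free over $\bN$, and so negligible. Let $L \subseteq F$ be the preimage of $k$ and let $g \colon L \to k$ be the induced map. Then $f$ is the composite of $g$ with a morphism $W[-1] \to L$ whose cone is $F$. Hence
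\begin{equation}
\label{e:g}
v(L) \geq -\alpha, \qquad v(\cone g)=v(E)>0, \qquad v(\cone g^{\otimes d})=v(Q)=v(k).
\end{equation}
Filter $L$ as in Lemma~\ref{l:hn}, with factors $Y_s$ of mean $\phi_s$. Let $Y_s$ be the last factor that is not negligible, and take $s=0$ if there is none. Replacing $L$ by $L_s$ preserves \eqref{e:g}. If now $g=0$, then $k$ is a summand of $\cone g$, so $v(k)>0$ and we are done. Otherwise,
\[
\phi_s=v(Y_s) \geq \min \{ v(L), \, v(L_{s-1})+1 \} \geq \min \{ -\alpha, \, \phi_s+1 \},
\]
so all the means $\phi_1,\ldots,\phi_s$ are at least $-\alpha$. Let $L_u$ be the first term on which $g$ is not zero. The restriction of $g$ to $L_u$ factors through $Y_u$, so the generator of $Y_u$ has weight $0$. Thus $Y_u=Y(m)\langle -2m/\ell \rangle$, with $m \leq \alpha\ell$.

Call a morphism $b \colon X \to k$ \emph{strong} if $v(\cone b)>0$. By \eqref{e:g}, it suffices to show that $g^{\otimes d}$ is strong. For $a \colon X' \to X$, the triangle $\cone a \to \cone ba \to \cone b$ gives the following rules.
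\begin{enumerate}
\item If $b$ is strong and $v(\cone a)>0$, then $ba$ is strong.
\item If $ba$ is strong and $v(X),v(X')>-1$, then $b$ is strong.
\end{enumerate}
Let $h_r \colon U_r\langle -2p^r/\ell \rangle \to k$ be the quotient map. Its source has $v \geq -p^r/\ell$ and its cone is $k\langle -2p^r/\ell \rangle[1]$. We claim that $\bigotimes_r h_r^{\otimes dm_r}$ is strong. Start with the identity of $k$ and include the factors one at a time, in decreasing order of $r$. Suppose that $b \colon X \to k$ is the product so far and that $h_r$ is the next factor. Then $v(X) \geq -n/\ell$, where, by \eqref{e:digits},
\[
n+p^r \leq d\sum_{r' \geq r} m_{r'}p^{r'} \leq dp^r \lfloor \alpha\ell/p^r \rfloor \leq \ell-2p^r.
\]
So $v(X \otimes \cone h_r) \geq 1-(n+2p^r)/\ell>0$, and $b \otimes h_r$ is strong by (1). This proves the claim.

The map in the claim factors through $Y_u^{\otimes d} \to k$, and both sources have $v \geq -d\alpha>-1$. Thus $Y_u^{\otimes d} \to k$ is strong, by (2). The kernel of the surjection $L_u^{\otimes d} \to Y_u^{\otimes d}$ has $v \geq -d\alpha$, so $L_u^{\otimes d} \to k$ is strong, by (1). Finally, $g^{\otimes d}$ is strong, by (2).
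\end{proof}

To pass to larger groups we use a special case of a theorem of Bondarko and Sosnilo \cite{bs}.

\begin{lemma}
\label{l:sep}
Suppose that $\bH$ is not good, and let $m \geq 0$. There is a $k$-linear homological functor from $D(\bH)$ to vector spaces that vanishes on all objects with $v>0$, but not on $Q^{\otimes m}$. It can be chosen to be covariant or contravariant.
\end{lemma}

\begin{proof}
The category has countably many objects and morphisms, up to isomorphism. So there is a sequence $Q^{\otimes m}=X_0 \to X_1 \to \cdots$ in which $X_{s+1}$ is the cone of a map to $X_s$ from an object with $v>0$, and in which every such map to any $X_s$ eventually becomes zero. The fibre of $X_0 \to X_s$ has $v>0$, so $X_0$ is not a summand of it and $X_0 \to X_s$ is not zero. Take $\varinjlim \Hom(-,X_s)$. The covariant case is dual.
\end{proof}

A covariant homological functor $\Theta$ extends to bounded complexes of arbitrary rational modules, by taking the direct limit over the finite dimensional subcomplexes. Short exact sequences and bounded acyclic complexes are directed unions of finite dimensional ones. Hence the extension, also denoted by $\Theta$, is a homological functor on the derived category of these complexes.

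\begin{lemma}
\label{l:inf}
If $\bN$ is infinitesimal, then $\bT'\bN$ is good.
\end{lemma}

\begin{proof}
We use induction on the order of $\bN$, for all countable algebraically closed fields at once. If $\bN=1$, then $k$ is a summand of $E$, so $v(k) \geq 1-2\alpha>0$. Suppose that $\bN \neq 1$ and that $v(k)=0$.

The space $\Hom(\bN,\mathbb G_{a(1)})$ of primitive $\eta \in k[\bN]$ with $\eta^p=0$ is graded and not zero. Let $\eta \neq 0$ be a homogeneous element, of weight $\gamma$. The module $k[\eta]=k[\bN/\ker\eta]$ is negligible, by induction. The exact sequence
\[
0 \to k \to k[\eta] \xrightarrow{d/d\eta} k[\eta]\langle\gamma\rangle \to k\langle p\gamma \rangle \to 0
\]
gives a morphism $x_\eta \colon k\langle p\gamma \rangle[-2] \to k$ with negligible cone. Comparing the values of $v$ shows that $p\gamma=2$. Thus all the elements of $\Hom(\bN,\mathbb G_{a(1)})$ have weight $2/p$. The class $x_\eta \in H^2(\bN,k)$ is the pullback of the usual generator of $H^2(\mathbb G_{a(1)},k)$, so it is additive in $\eta$ and $x_{c\eta}=c^px_\eta$.

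Suppose that $\eta$ and $\eta'$ are linearly independent, and write $x=x_\eta$, $x'=x_{\eta'}$. Then $x$ and all the $x'-c_0x$ with $c_0 \in k$ have negligible cones. So does $x'-cx$ over $k'=\overline{k(c)}$, where $c$ is an indeterminate. Choose $m$ such that $Z=\cone(x'-cx) \otimes Q^{\otimes m}$ is built over $k'$ from monomials of positive phase, and choose a covariant $\Theta$ over $k$ as in Lemma~\ref{l:sep}. When regarded as a complex over $k$, a monomial over $k'$ is a sum of copies of a monomial over $k$, so $\Theta(Z)=0$. Now $x$ and the $x'-c_0x$ induce isomorphisms from $\Theta(Q^{\otimes m}\langle 2 \rangle[-2])$ to $M=\Theta(Q^{\otimes m})$. Hence the operator $z=x'x^{-1}$ makes $M$ into a non-zero vector space over the field of rational functions $k(z)$. The cokernel of $z-c$ on $M \otimes_k k'$ is $M \otimes_{k(z)} k' \neq 0$, and it embeds in $\Theta(Z)$. This is a contradiction.

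Thus $\Hom(\bN,\mathbb G_{a(1)})$ is one dimensional. For an infinitesimal unipotent group scheme with this property, \cite[Theorem 1.6]{sfb} states that either $x_\eta$ is nilpotent or $\bN \cong \mathbb G_{a(e)}$ for some $e$. In the first case $k$ is a summand of the cone of a power of $x_\eta$, which is negligible. In the second case we can choose a homogeneous primitive generator $t$ of $k[\bN]$. Since $t^{p^{e-1}}$ has weight $2/p$, Lemma~\ref{l:ga} applies. Both cases contradict $v(k)=0$.
\end{proof}

\begin{lemma}
\label{l:borel}
The group $\bB$ is good, for every $\lambda$.
\end{lemma}

\begin{proof}
The group $\bU$ is a full unitriangular group. Let $\bU^+$ be the product of those root subgroups whose coordinate function has positive weight, and let $\bU^+_{(r)}$ be its $r$th Frobenius kernel. Consider consecutive terms $\bH \geq \bH'$ in the chain
\[
\bB \geq \bT'\bU \geq \bT'\bU^+ \geq \bT'\bU^+_{(r)}.
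\]
The quotient $\bH/\bH'$ is affine, so $\ind_{\bH'}^{\bH}$ is exact. Write $O=k[\bH/\bH']$ as an increasing union of finite dimensional submodules $O_s$ that contain $k$. At the first step $O$ is a direct sum of characters of weight $0$. At the second step its weights are at most $0$. At the third step $O=k[\bU^+]^{p^r}$, and we choose $r$ so that the weights of $O/k$ are greater than $1$.

The last group in the chain is good, by Lemma~\ref{l:inf}. Suppose that $\bH'$ is good and $\bH$ is not. Choose $m$ such that $Q^{\otimes m}$ is built over $\bH'$ from monomials of positive phase, and apply Lemma~\ref{l:sep} to $\bH$.

At the first and third steps, take the functor $\Theta$ to be covariant. The homological functor $\Theta \circ \ind$ takes the restriction of $X$ to $\varinjlim \Theta(X \otimes O_s)$. It vanishes on monomials of positive phase, hence on $Q^{\otimes m}$. But $\Theta(Q^{\otimes m}) \to \Theta(Q^{\otimes m} \otimes O_s)$ is injective, because either $k$ is a summand of $O_s$ or $v(Q^{\otimes m} \otimes (O_s/k)[-1])>0$. This is a contradiction.

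At the second step, take a contravariant functor $F$ and put $\Theta(X)=F(X^*)$. The functor $X \mapsto \Theta(\ind X^*)$ takes the restriction of $X$ to $\varinjlim F(X \otimes O_s^*)$, so again it vanishes on $Q^{\otimes m}$. But $F(Q^{\otimes m}) \to F(Q^{\otimes m} \otimes O_s^*)$ is injective, because $v(Q^{\otimes m} \otimes (O_s/k)^*[1])>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
For a character $\mu$ of $\bT$, let $|\mu|$ be its Euclidean norm and set $w(\mu)=v(R\ind_{\bB}^{\bP}\mu)$. We claim that $w(\mu) \geq -C(1+|\mu|)$ for some $C>0$. The simple $\bG$-module $L(\nu)$ is a subquotient of a tilting module whose other composition factors $L(\nu')$ have $\nu'<\nu$. Thus
\[
v(L(\nu)) \geq \min \big\{ (1-\alpha)\deg L(\nu), \ \min_{\nu'<\nu} v(L(\nu'))-1 \big\}.
\]
A descending chain of dominant characters that starts at $\nu$ has length $O(|\nu|)$, so we obtain a linear lower bound for $v(L(\nu))$. The complex $R\ind \mu$ has cohomology in a fixed range of degrees. By the strong linkage principle \cite[II.6.13]{jantzen}, its composition factors $L(\nu)$ have $|\nu| \leq |\mu|+O(1)$. The claim follows.

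By Lemma~\ref{l:borel}, for each $\lambda$ some power of $Q$ is built over $\bB$ from finitely many monomials $X_s \otimes \mu_s$ such that $\phi_s+\lambda(\mu_s)>1$, where $\phi_s$ is the phase of $X_s$. This is an open condition on $\lambda$, so finitely many such lists suffice for all $\lambda$ of norm at most $2C$. Let $C'$ bound the $|\mu_s|$ in these lists. Tensoring with $\mu$ and applying $R\ind$ gives, for each list,
\begin{equation}
\label{e:w}
w(\mu) \geq \min_s \{ \phi_s+w(\mu+\mu_s) \}.
\end{equation}

Suppose that $\bP$ is not good. Then $w(0)=v(k)=0$, by Kempf vanishing. Let $\psi(\mu)=2C\sqrt{t^2+|\mu|^2}$, where $t>CC'^2$. The function $w+\psi$ attains a finite minimum, at $\mu$ say. Take the list for $\lambda=-\nabla\psi(\mu)$. The Hessian of $\psi$ has norm at most $2C/t$, so
\[
w(\mu+\mu_s) \geq w(\mu)+\psi(\mu)-\psi(\mu+\mu_s) \geq w(\mu)+\lambda(\mu_s)-CC'^2/t>w(\mu)-\phi_s
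\]
for all $s$. This contradicts \eqref{e:w}.
\end{proof}

\section{Bounds for the Koszul Complex}
\label{s:k}

Let $k=\overline{\mathbb F}_p$, and keep the notation $W$, $\bG$, $\bA$, $\bP$, $E$ and $Q$. Each $Y \in D(\bG)$ is represented by a unique minimal bounded complex of tilting modules. Let $\kappa(Y)$ be the lowest homological degree in which this complex is not zero, with $\kappa(0)=\infty$. A lower bound on $\kappa$ is preserved by extensions and summands. Since tensor products of tilting modules are tilting, $\kappa(Y \otimes Y') \geq \kappa(Y)+\kappa(Y')$. Also $\kappa(\Sym^sW) \geq 0$, because $\Sym^sW$ has a good filtration.

Let $W^\bullet$ be the cosimplicial space of linear functions on the nerve of $\bA$, so that $W^s=W^{\oplus s}$ and $\Sym W^\bullet=k[\bA^\bullet]$. We identify a cosimplicial object with its normalized cochain complex. We need the following form of Ringel duality; see \cite{donkin} and, for the description by simplicial objects, \cite{touze}. If $F$ is the projective cover of the simple strict polynomial functor indexed by a partition $\nu$ of $N$, then $F(W^\bullet) \simeq T[-N]$. Here $T$ is the indecomposable tilting module indexed by the conjugate partition if $\nu_1 \leq \dim W$, and $T=0$ otherwise.

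A minimal complex of projective functors is therefore taken to a minimal complex of tilting modules. So if $C$ is a bounded complex of functors of degree $N$ whose lowest non-zero homology is $H_i$, then
\begin{equation}
\label{e:ringel}
\kappa(C(W^\bullet)) \geq i-N,
\end{equation}
and equality holds if no multidegree of $H_i$ has an entry greater than $\dim W$.

For a rational $\bP$-module $X$, the Hochschild complex $C^\bullet(\bA,X)=X \otimes k[\bA^\bullet]$ is a cosimplicial module over $k[\bA^\bullet]$. Let $\Phi(X)$ be the total complex of
\[
C^\bullet(\bA,X) \otimes_{k[\bA^\bullet]} K(W^\bullet).
\]
This is a complex of $\bG$-modules, and it is exact as a functor of $X$. Its part of degree $N$ defines a triangulated functor $\Phi_N \colon D(\bP) \to D(\bG)$.

\begin{lemma}
\label{l:phi}
The functors $\Phi_N$ have the following properties.
\begin{enumerate}
\item $\Phi_N(k)=K_N(W^\bullet)$, and $\Phi_N(Y \otimes X)=Y \otimes \Phi_{N-s}(X)$ for a $\bG$-module $Y$ of degree $s$.
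\item For a finite dimensional module $X$, the complex $\Phi_N(k[\bA] \otimes X)$ is built from the complexes $X_{N-di} \otimes \Lambda^i\Sym^d(W^\bullet)[i]$, $i \geq 0$.
\item $\Phi_N(X)$ is a summand of $\Phi_N(Q \otimes X)$ for all $X \in D(\bP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), filter by the Koszul degree $i$. Then use the Eilenberg--Zilber theorem and the fact that $C^\bullet(\bA,k[\bA] \otimes X) \simeq X$ over $\bG$.

For (3), the Alexander--Whitney map and the multiplication of $K$ give a natural product $\Phi(Y) \otimes \Phi(X) \to \Phi(Y \otimes X)$. Take $Y=W^{\otimes d}[-d]$. There is a unit map $Y \to \Phi(Y)$, and the resulting map $Y \otimes \Phi(X) \to \Phi(Y \otimes X)$ is the isomorphism in (1). By naturality, $\Phi(f^{\otimes d} \otimes X)$ factors through $\xi \otimes \Phi(X)$, where $\xi$ is the composite $Y \to \Phi(Y) \to \Phi(k)$. But $Y$ has degree $d$ and $K_d$ is acyclic, so $\xi=0$. Hence the triangle $\Phi(Y \otimes X) \to \Phi(X) \to \Phi(Q \otimes X)$ splits.
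\end{proof}

\begin{proposition}
\label{p:liminf}
For every $W$, we have $\liminf_{N \to \infty} (\kappa(K_N(W^\bullet))+N)/N \geq 1/\sigma$.
\end{proposition}

\begin{proof}
Call the left hand side $\alpha$. It is at least $0$, by \eqref{e:ringel}; suppose that $\alpha<1/\sigma$. Put
\[
c(X,N)=\kappa(\Phi_N(X))+(1-\alpha)N, \qquad c(N)=c(k,N).
\]
Then $c(N)=\infty$ for $N<0$, $c(0)=0$ and $\liminf c(N)/N=0$. By Theorem~\ref{t:positive} and Lemma~\ref{l:phi}(3), there are a $\delta>0$ and a finite set $\mathcal M$ of monomials of phase at least $\delta$ such that
\begin{equation}
\label{e:rec}
c(N) \geq \min_{X \in \mathcal M} c(X,N) \qquad \mbox{for all } N.
\end{equation}
Choose $\eta$ with $0<\eta<1/d-\alpha$ such that $\eta(|\deg T|+2r) \leq \delta/2$ for all $T \otimes E^{\otimes r}[i] \in \mathcal M$. Let $r_0$ be the largest $r$ that appears here. By Lemma~\ref{l:phi}(2) and \eqref{e:ringel}, the function $c(k[\bA] \otimes E^{\otimes r},N)-(1/d-\alpha)N$ of $N$ is bounded below, and it is infinite for $N<0$. So there is a $b_0$ such that
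\[
c(k[\bA] \otimes E^{\otimes (r-1)},N) \geq \eta N-b_0+r \qquad \mbox{for all $N$ and } 1 \leq r \leq r_0.
\]

Let $\psi \colon \mathbb Z \to \mathbb R$ satisfy $|\psi(N+1)-\psi(N)| \leq \eta$ and $\psi(N) \leq \eta N-b_0$. We claim that $c \geq \psi$ implies $c \geq \psi+\delta/2$. Since $k[\bA]/E$ is filtered by the $\Sym^sW$ with $s \geq 2$, the complex $\Phi_N(E^{\otimes r})$ is built from $\Phi_N(k[\bA] \otimes E^{\otimes (r-1)})$ and the complexes $\Sym^sW \otimes \Phi_{N-s}(E^{\otimes (r-1)})[-1]$, $2 \leq s \leq N$. Thus, for $1 \leq r \leq r_0$,
\[
c(E^{\otimes r},N) \geq \min \Big\{ \psi(N)+r, \ \min_{s \geq 2} \{ c(E^{\otimes (r-1)},N-s)+(1-\alpha)s-1 \} \Big\}.
\]
By induction on $r$, we obtain $c(E^{\otimes r},N) \geq \psi(N)+(1-2\alpha-2\eta)r$. Using Lemma~\ref{l:phi}(1), a monomial $X=T \otimes E^{\otimes r}[i]$ in $\mathcal M$ has $c(X,N) \geq \psi(N)+\delta-\eta(|\deg T|+2r)$. The claim now follows from \eqref{e:rec}.

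Given $N_0 \geq 0$, take $\psi(N)=\eta N_0-\eta|N-N_0|-b$, where $b$ is the least real number for which $c \geq \psi$. This exists because $\liminf c(N)/N=0$. By the claim, $b<b_0$. Hence $c(N_0) \geq \eta N_0-b_0$ for all $N_0$, which contradicts $\liminf c(N)/N=0$.
\end{proof}

It remains to remove the dependence on $W$. Let $\mathcal S$ be the set of pairs $(i,N)$ such that $H_i(K(V))_N \neq 0$ for some $V$.

\begin{proposition}
\label{p:slope}
If $0<\beta<1/\sigma$, then $i-\beta N$ is bounded below on $\mathcal S$.
\end{proposition}

\begin{proof}
Suppose not. Then there are pairs $(i,N) \in \mathcal S$, with $N$ arbitrarily large and $i \leq \beta N$, such that $i-\beta N \leq i'-\beta N'$ for all $(i',N') \in \mathcal S$ with $N' \leq N$. For such a pair, $H_i$ is the lowest non-zero homology of $K_N$.

Suppose that a variable $x$ has exponent $w$ in some multidegree of this homology. Filter $K(V' \oplus kx)$ by the number $m$ of exterior factors that are monomials involving both $x$ and $V'$. The quotients are sums of shifted copies of $K(V') \otimes K(kx)$, and the homology of $K(kx)$ is $k[x]/(x^d)$. So there are $m \geq 0$ and $0 \leq e<d$ such that $(i-m,N-dm-e) \in \mathcal S$ and $w \leq e+(d-1)m$. The choice of $(i,N)$ gives $(1-d\beta)m \leq \beta e$. Hence $w$ is bounded in terms of $d$ and $\beta$ alone.

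Take $\dim W$ to be larger than this bound. For all these pairs equality holds in \eqref{e:ringel}, so $\kappa(K_N(W^\bullet))+N=i \leq \beta N$. This contradicts Proposition~\ref{p:liminf}.
\end{proof}

Taking $\beta=1/(\sigma+\varepsilon)$, we obtain $\fin H_i(K(V)) \leq (\sigma+\varepsilon)i+C$ for all $V$, provided that $p>0$. The complex $K(V)$ is obtained from a complex of free abelian groups, so a bound in positive characteristic is also valid in characteristic $0$; for this we use a prime that divides $d$. Since $\sigma \geq d$, Theorem~\ref{t:main} follows from Lemma~\ref{l:red}.

\section{An Explicit Bound}
\label{s:e}

Let $p>0$. For $a,b \geq 0$, set
\[
\theta(a,b)=\sum_{s=1}^{\min \{a,b\}} \min \{ |a-b|+2s-1, \, p-1 \}.
\]
This is the number of cells on the $p-1$ longest diagonals of an $a \times b$ rectangle, so it is weakly increasing in $a$ and $b$. It is clear from the formula that $\theta(u,u) \geq u$ and that
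\begin{equation}
\label{e:theta}
\begin{gathered}
\theta(a+1,b+1) \leq \theta(a,b)+p-1, \\
\theta(u,u)+\theta(a,a+2u)=\theta(a+u,a+u).
\end{gathered}
\end{equation}
Consider the $\mathbb N^d$-graded Koszul complex
\[
C(V_1,\ldots,V_d)=\Lambda(V_1 \otimes \cdots \otimes V_d) \otimes \Sym V_1 \otimes \cdots \otimes \Sym V_d.
\]

\begin{proposition}
\label{p:two}
If $H_i(C(V,W))_{(i+a,i+b)} \neq 0$, then $i \geq \theta(a,b)$.
\end{proposition}

\begin{proof}
We first treat the multilinear part $C_{m,n}$, where $m=i+a$ and $n=i+b$. It is spanned by the products $\omega=[r_1c_1] \wedge \cdots \wedge [r_hc_h]$ of cells of an $m \times n$ board that lie in distinct rows and distinct columns. The symmetric group $\mathfrak S_m$ permutes the rows.

The Jucys--Murphy elements $X_r=\sum_{s<r}(s\,r)$, $1 \leq r \leq m$, commute, and symmetric polynomials in them are central in $k\mathfrak S_m$. By a \emph{content} of a module we mean the multiset of their eigenvalues on a common eigenvector. The contents of a module are those of its composition factors, and every module is a direct sum of submodules that have just one content.

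Sorting by the last row or by the last column gives exact sequences
\begin{gather}
H_i(C_{m-1,n}) \xrightarrow{\ \iota\ } H_i(C_{m,n}) \to H_{i-1}(C_{m-1,n-1})^{\oplus n}, \label{e:row} \\
H_i(C_{m,n-1}) \to H_i(C_{m,n}) \to \ind_{\mathfrak S_{m-1}}^{\mathfrak S_m} H_{i-1}(C_{m-1,n-1}), \label{e:col}
\end{gather}
of modules for $\mathfrak S_{m-1}$ and $\mathfrak S_m$ respectively. For $\omega \in C_{m-1,n}$ as above, let $\gamma\omega=\sum_c [mc] \wedge \omega$, summed over the columns not used by $\omega$. Then
\[
(\partial\gamma+\gamma\partial)\omega=(n-h)\omega+\sum_{s=1}^h (r_s\,m)\omega=X_m\omega-(m-n-1)\omega;
\]
compare the Laplacian of Friedman and Hanlon \cite{fh}. So $X_m$ acts as $a-b-1$ on the image of $\iota$.

For $c \in \mathbb Z$, let $n_c(a,b)$ be the number of integer pairs $(x,y)$ with $0 \leq x<a$, $0 \leq y \leq b$ and $x-y=c$. We claim that every content of $H_i(C_{m,n})$ contains the residue of $c$ modulo $p$ at least $n_c(a,b)$ times. We use induction on $m+n$, and may assume that $n_c(a,b)>0$.

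Suppose that $c \leq a-b-1$, and take a common eigenvector. If its image in the last term of \eqref{e:row} is not zero, then induction applies with the same $a$ and $b$. Otherwise its content consists of $a-b-1$ together with a content of $H_i(C_{m-1,n})$. This suffices, because $n_c(a,b)-n_c(a-1,b)$ is $1$ if $c=a-b-1$ and $0$ if $c<a-b-1$.

Suppose that $c \geq a-b$. Then $b \geq 1$ and $n_c(a,b-1)=n_c(a,b)$. Each content of an induced module $\ind M$ contains a content of $M$, since $M$ generates $\ind M$ and so has a non-zero projection to each non-zero summand. The claim therefore follows from \eqref{e:col}.

We may assume that $a \leq b$. For $1 \leq s \leq a$, the sets $\{ c \mid n_c(a,b) \geq s \}$ are nested intervals of sizes $a+b+2-2s$. Summing over a suitable set of $p$ consecutive values of $c$, we find that
\[
i+a=m \geq \sum_{s=1}^a \min \{ a+b+2-2s, \, p \}=a+\theta(a,b).
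\]

Now consider an arbitrary multidegree, using induction on $i$; we may assume that $a,b>0$. Polarization followed by specialization multiplies this part of $C(V,W)$ by the product of the factorials of the exponents. If all the exponents are less than $p$, it is therefore a summand of $C_{m,n}$, and we are done.

Otherwise, by symmetry, $V=V' \oplus kx$, where $x$ has exponent $w \geq p$. The part of $C(V,W)$ of degree $w$ in $x$ is $C(V',W) \otimes_{\Sym W} T_{\leq w}$, where $T=\Lambda W \otimes \Sym W$ is the Koszul resolution of $k$. The complex $C(V',W) \otimes_{\Sym W} T$ has homology only where $b=0$. Hence our homology group is a quotient of the corresponding part of $H_{i+1}(C(V',W) \otimes_{\Sym W} T/T_{\leq w})$. So, for some $s>w$, the group $H_{i+1-s}(C(V',W))$ is not zero in degree $(i+a-w,i+b-s)$. By induction and \eqref{e:theta},
\[
i \geq s-1+\theta(a+s-w-1,b-1) \geq p+\theta(a-1,b-1) \geq \theta(a,b). \qedhere
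\]
\end{proof}

\begin{proposition}
\label{p:many}
If $H_i(C(V_1,\ldots,V_d))_{\mathbf n} \neq 0$ and every $n_r$ is at least $i+j$, where $j \geq 0$, then $i \geq \theta(j,j)$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $W=V_1 \otimes \cdots \otimes V_{d-1}$ and $M=\Sym V_1 \otimes \cdots \otimes \Sym V_{d-1}$. Our complex is $C(W,V_d) \otimes_{\Sym W} M$. By Lemma~\ref{l:filter}, there are $h$, $\mathbf v$, $a$ and $b$ such that
\[
H_h(C(V_1,\ldots,V_{d-1}))_{\mathbf v} \neq 0, \qquad H_{i-h}(C(W,V_d))_{(i-h+a,i-h+b)} \neq 0,
\]
where $n_r=v_r+i-h+a$ for $r<d$ and $n_d=i-h+b$. Thus $v_r \geq h+j-a$ and $b \geq j+h$, and $i-h \geq \theta(a,b)$ by Proposition~\ref{p:two}. If $a \geq j$ we are done. Otherwise put $u=j-a$. By induction $h \geq \theta(u,u) \geq u$, so $b \geq a+2u$ and $i \geq \theta(u,u)+\theta(a,a+2u)=\theta(j,j)$.
\end{proof}

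Finally, let $A=B^{\otimes d}$ and let $D$ be its image in $B[t_1,\ldots,t_d]$ under the map that sends the $r$th copy of $V$ to $t_rV$. Then $D_{\mathbf n} \cong B_{n_1+\cdots+n_d}$ for $\mathbf n \in \mathbb N^d$. The kernel of $A \to D$ is generated by the $2 \times 2$ minors of a generic matrix with $d$ rows. These form a Gr\"obner basis, and their initial terms have degree at most $1$ in each row. The Taylor resolution of the initial ideal shows that $\Tor^A_h(D,k)_{\mathbf v}=0$ unless every $v_r$ is at most $h$.

Suppose that $H_i(K(V))_N \neq 0$ and $N \geq d(i+j)$, where $j \geq 1$. Write $N=n_1+\cdots+n_d$ with $n_r \geq i+j$. In homological degrees at most $i+1$, the complex $(C(V,\ldots,V) \otimes_A D)_{\mathbf n}$ agrees with the part of degree $N$ of the Koszul complex of $V^{\otimes d} \to B$. Its $H_i$ is therefore not zero. By Lemma~\ref{l:filter}, $H_{i-h}(C(V,\ldots,V))_{\mathbf n-\mathbf v} \neq 0$ for some $h$ and $\mathbf v$ with $n_r-v_r \geq i-h+j$. Proposition~\ref{p:many} gives $i \geq \theta(j,j)$, that is, $j \leq \rho(i)$.

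Thus $\fin H_i(K(V)) \leq d(i+\rho(i)+1)-1$. Since $\theta(j,j) \geq (p-1)j-(p-1)^2/4$, we have $\rho(i) \leq i/(p-1)+(p-1)/4$. Theorem~\ref{t:explicit} follows from Lemma~\ref{l:red}.

\end{document}
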